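# A quantitative Schlieder property for thermal quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from below the probability that two spacelike separated events occur together in a thermal state, in terms of their separate probabilities and a relaxation time. As an application we obtain a bound on vacuum coincidence probabilities which is the same for all four-dimensional theories with the Bisognano–Wichmann property.

## 1. Introduction

Jäkel$^{1}$ has established the Schlieder property for thermal field theories (TFTs), extending vacuum results of Borchers$^{2}$ and Schlieder.$^{3}$ It implies that two possible events in strictly spacelike separated regions can also occur together. It leaves open how unlikely the coincidence may be, since its proof starts from a product which vanishes exactly. Here we give a lower bound. It holds for arbitrary events and arbitrarily small separations, and requires no energy bounds or phase space conditions.

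We use the algebraic framework,$^{4}$ in which equilibrium at inverse temperature $0<\beta<\infty$ is described by a KMS state.$^{5}$ Its GNS representation provides a von Neumann algebra $\mathcal R$ with a cyclic and separating unit vector $\Omega$. We write $\omega=(\Omega,\,\cdot\,\Omega)$ and denote the modular objects by $\Delta$ and $J$. The time evolution is
$$\tau_t(X)={\rm e}^{itH}X{\rm e}^{-itH},\qquad \Delta={\rm e}^{-\beta H}.\tag{1}$$

**Definition.** An *effect* is an operator $A\in\mathcal R$ with $0\le A\le 1$. Two effects are *$\delta$-separated* if $[A,\tau_t(B)]=0$ for $|t|<\delta$, where $\delta>0$.

For two effects, $t\mapsto\omega(A\tau_t(B))$ extends analytically to $0<\Im z<\beta$, with modulus at most 1. Its value at $T+i\beta/2$ is
$$G_{A,B}(T)=\bigl(\Omega,\,A\,J\tau_T(B)J\,\Omega\bigr)\in[0,1].\tag{2}$$
This expression is bilinear, and increasing in $A$ and in $B$.

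By a TFT we mean an inclusion preserving net of von Neumann algebras $\mathcal O\to\mathcal R(\mathcal O)\subset\mathcal R$ with the following properties:

(i) $\tau_t(\mathcal R(\mathcal O))=\mathcal R(\mathcal O+te)$, where $e$ is the time direction of the rest frame.

(ii) The only time-invariant vectors are the multiples of $\Omega$.

Locality enters only in the interpretation: it ensures that $\mathcal R(\hat{\mathcal O})'\cap\mathcal R$ contains all observables spacelike to $\hat{\mathcal O}$. We abbreviate
$$\Theta(\ell,T)=\ell^2+K\log(1+K),\qquad K=(1+T^2/\beta^2)\,\ell .\tag{3}$$
Our two main results are the following.

(I) (Harnack inequality). For $\delta$-separated effects and all real $T$,
$$\log G_{A,B}(T)\le\frac{\beta}{\pi}\int_{-\delta}^{\delta}\frac{\log\omega(A\tau_t(B))}{8(T-t)^2+\beta^2}\,{\rm d}t .\tag{4}$$
Analyticity in the KMS strip gives such an inequality with a weight of order ${\rm e}^{-\pi|T|/\beta}$. The order $T^{-2}$ in (4) is optimal.

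(II) (Quantitative Schlieder property). Let $\mathcal O+te\subset\hat{\mathcal O}$ for $|t|<\delta$. For nonzero effects $A\in\mathcal R(\mathcal O)$ and $B\in\mathcal R(\hat{\mathcal O})'\cap\mathcal R$,
$$\omega(AB)\ge {\rm e}^{-C\,\Theta(\ell,T)},\qquad \ell=1-\log\bigl(\omega(A)\omega(B)\bigr).\tag{5}$$
Here $T$ is a relaxation time of $A$, which is finite by (ii). The constant $C$ depends only on $\delta/\beta$, and not on the theory.

The vacuum of a theory with the Bisognano–Wichmann property$^{6}$ is a KMS state for the boosts. In this case $T$ can be eliminated, and we obtain $\omega(AB)\ge\exp(-C\ell^3\log(1+\ell))$, where $C$ depends only on the two localization regions.

*Remark.* Statement (II) contains the Schlieder property of Ref. 1, and uses neither the Reeh–Schlieder property nor separability. We know of no earlier model-independent bound of this kind. The equivalent forms of the Schlieder property$^{7}$ are qualitative, and so is the thermal split property,$^{8}$ which rests on a nuclearity assumption. Cluster theorems, for a massive vacuum$^{9}$ or for thermal states with suitable spectral properties,$^{10}$ bound $|\omega(AB)-\omega(A)\omega(B)|$. At a fixed distance they give no lower bound once the events are sufficiently rare. The closest analogue is reverse hypercontractivity,$^{11}$ which gives power law bounds for correlated Gaussian and product measures.

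The idea of using powers to produce a zero of high order is due to Borchers.$^{2}$ Periodic continuation in imaginary time is used in Ref. 10, and Hölder's inequality for KMS states is discussed in Ref. 12. Lemma 2.2 below is a half-plane counterpart of the strip inequalities of Hirschman and of Sutter, Berta and Tomamichel.$^{13}$

## 2. Two Quantitative Properties of TFTs

Conditions (i) and (ii) are not needed before Theorem 2.5. In the preliminaries, the two lemmas and the proofs of Theorems 2.3 and 2.4 we choose units with $\beta=1$.

We use Haagerup's spaces $L^p=L^p(\mathcal R)$.$^{14}$ They consist of measurable operators affiliated with a semifinite algebra $\mathcal N\supset\mathcal R$, whose trace we denote by ${\rm Tr}$. The canonical functional on $L^1$ is denoted by ${\rm tr}$. There is a positive nonsingular $h\in L^1$ with $\omega(X)={\rm tr}(hX)$ and $\tau_t(X)=h^{-it}Xh^{it}$. We need the following facts.

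(a) Hölder's inequality, cyclicity of ${\rm tr}$ and $L^p$ duality hold. Conjugation by $h^{it}$ is isometric on $L^p$, and $\mathcal Rh^{1/p}$ is dense in $L^p$ for $1\le p<\infty$. If $t\mapsto\tau_t(X)$ has a bounded analytic extension to an open strip containing $-y\le\Im z\le0$, then $h^y\tau_{-iy}(X)=Xh^y$.

(b) For $X_j\in\mathcal R$, the function ${\rm tr}(X_1h^{\alpha_1}\cdots X_mh^{\alpha_m})$ is continuous and bounded by $\prod\|X_j\|$ on $\{\Re\alpha_j\ge0,\ \sum\alpha_j=1\}$. It is analytic where all $\Re\alpha_j>0$ (Ref. 15).

(c) For an effect $X$ and $n\ge1$, interpolation$^{16}$ between $\mathcal R$ and $L^1$ gives $\|h^{1/2n}Xh^{1/2n}\|_n\le\omega(X)^{1/n}$.

(d) The generalized singular numbers$^{17}$ with respect to ${\rm Tr}$ satisfy $\mu_{s+s'}(x+x')\le\mu_s(x)+\mu_{s'}(x')$ and $\mu_s(axb)\le\|a\|\,\|b\|\,\mu_s(x)$. If $P$ is a projection with ${\rm Tr}\,P\le s$, then $\mu_s(xP)=0$. The expression $\|x\|_{(1)}=\int_0^1\mu_s(x)\,{\rm d}s$ is a norm on $\mathcal N$, dominated by the operator norm. For $x\in L^p$ one has $\mu_s(x)=s^{-1/p}\|x\|_p$.

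Given two effects and an integer $n\ge1$, we set
$$\Phi_n(z)={\rm tr}\bigl[(Ah^{-iz}Bh^{iz+1/n})^n\bigr],\qquad 0\le\Im z\le 1/n .\tag{6}$$
By (b), this function is continuous, analytic in the interior and bounded by 1. On the middle line,
$$\Phi_n(t+i/2n)=\bigl\|A^{1/2}h^{1/2n}\tau_t(B^{1/2})\bigr\|_{2n}^{2n}.\tag{7}$$
For $n=1$ this equals $G_{A,B}(t)$. If $A$ and $B$ are $\delta$-separated and $|t|<\delta$, then $A\tau_t(B)$ is an effect, and cyclicity gives
$$\Phi_n(t)=\Phi_n(t+i/n)=\bigl\|h^{1/2n}A\tau_t(B)h^{1/2n}\bigr\|_n^n .\tag{8}$$

Our first lemma is a stable version of the argument of Borchers.

**Lemma 2.1.** *Let $A,B$ be $\delta$-separated effects, and let $n\ge2$ be an integer with $n\delta\ge1$. If $\omega(AB)\le 2^{-n}{\rm e}^{-\pi n^2\delta}$, then*
$$\bigl\|h^{1/2n}A\tau_t(B)h^{1/2n}\bigr\|_n\le 2\,{\rm e}^{-\pi n(\delta-|t|)/2}\qquad\forall\,|t|<\delta .\tag{9}$$

*Proof.* By (8) and Morera's theorem, $\Phi_n$ extends to an analytic function of period $i/n$ on $|\Re z|<\delta$. We regard it as a function on a cylinder. Define
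$$Y(z)=\begin{cases}h^{1/2n}Ah^{-iz}Bh^{iz+1/2n},&0\le\Im z<1/2n,\\[2pt] h^{1/2n-iz}Bh^{iz}Ah^{1/2n},&-1/2n<\Im z\le0,\end{cases}\qquad|\Re z|<\delta .\tag{10}$$
The two expressions agree for real $z$. Hölder's inequality gives $\|Y(z)\|_n\le1$, and cyclicity gives ${\rm tr}\,Y(z)^n=\Phi_n(z)$ in both halves. By (b) and Morera's theorem, the functions
$$z\mapsto{\rm tr}\bigl(Y(z)Wh^{1-1/n}\bigr),\qquad W\in\mathcal R,\tag{11}$$
are analytic in the whole rectangle.

Put $S=\sinh\pi n\delta>1$ and $r=1/(4S)$. The hypothesis implies $\omega(AB)\le r^n$, so $\|Y(0)\|_n\le r$ by (c).

The variable $\zeta=\sinh\pi nz$ maps the strip $|\Im z|<1/2n$ conformally onto the plane cut along $\pm i[1,\infty)$. Since $|\zeta|\ge\sinh(\pi n|\Re z|)$, the preimage of the unit disk lies in the rectangle. An analytic function $\varphi$ bounded by 1 on the unit disk obeys $|\varphi(\zeta)|\le|\varphi(0)|+|\zeta|$, by the Schwarz–Pick lemma. Applying this to (11) and using (a), we find $\|Y(z)\|_n\le r+|\zeta|$. Hence
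$$|\Phi_n(z)|^{1/n}\le 2r=(r/S)^{1/2}\qquad\text{for }|\zeta|\le r .\tag{12}$$

The function $\log|\zeta|$ is well defined and harmonic on the cylinder, except at $z=0$. Therefore
$$u(z)=\frac1n\log|\Phi_n(z)|-\frac12\log\frac{|\zeta|}{S}\tag{13}$$
is subharmonic on the part of the cylinder where $|\zeta|>r$. It is nonpositive for $|\zeta|=r$, by (12). Its upper limit as $|\Re z|\to\delta$ is also nonpositive, because $|\Phi_n|\le1$. The maximum principle gives $u\le0$. Together with (12), this yields
$$\Phi_n(t)^{1/n}\le\bigl(\max\{|\sinh\pi nt|,\,r\}/S\bigr)^{1/2}\qquad\forall\,|t|<\delta .\tag{14}$$
The maximum is at most ${\rm e}^{\pi n|t|}$, and $S\ge{\rm e}^{\pi n\delta}/4$. Now use (8). ∎

The next lemma replaces the KMS strip by a half-plane. This is possible because $h$ is bounded outside a projection of finite trace.

**Lemma 2.2.** *For arbitrary effects $A,B$ and all real $T$,*
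$$\log G_{A,B}(T)\le\log4+\frac12\int\Pi(T-t)\log\Phi_2(t+i/4)\,{\rm d}t,\qquad \Pi(t)=\frac{1}{4\pi(t^2+1/16)} .\tag{15}$$

*Proof.* For $\Im z>0$ consider the measurable operator $x(z)=A^{1/2}h^{-iz}B^{1/2}$. Up to a unitary factor on the right, $x(t+iy)$ equals $A^{1/2}h^y\tau_t(B^{1/2})$. Thus (d) and (7) give
$$\mu_s\bigl(x(t+i/4)\bigr)=\bigl(\Phi_2(t+i/4)/s\bigr)^{1/4},\qquad \mu_s\bigl(x(T+i/2)\bigr)=\bigl(G_{A,B}(T)/s\bigr)^{1/2}.\tag{16}$$

Let $P\in\mathcal N$ be the spectral projection of $h$ for $(1,\infty)$. Since $\mu_s(h)=1/s$, we have ${\rm Tr}\,P=1$. Let $Q$ be the projection onto the kernel of $PB^{1/2}$. Then $1-Q$ is equivalent to a subprojection of $P$, so ${\rm Tr}(1-Q)\le1$. Moreover,
$$x(z)Q=A^{1/2}\,h^{-iz}(1-P)\,B^{1/2}Q .\tag{17}$$
The right-hand side is a contraction in $\mathcal N$, and it is norm analytic in the whole upper half-plane. Consequently $v(z)=\log\|x(z)Q\|_{(1)}$ is subharmonic and nonpositive there. The Poisson inequality for the half-plane $\Im z>1/4$ gives
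$$v(T+i/2)\le\int\Pi(T-t)\,v(t+i/4)\,{\rm d}t .\tag{18}$$

By (16), $\|x(t+i/4)Q\|_{(1)}\le\frac43\Phi_2(t+i/4)^{1/4}$. For $x=x(T+i/2)$ we have $\mu_1(x(1-Q))=0$, and therefore
$$\|xQ\|_{(1)}\ge\mu_1(xQ)\ge\mu_2(x)=\bigl(G_{A,B}(T)/2\bigr)^{1/2}.\tag{19}$$
Inserting both bounds in (18) gives (15), since $2\cdot(4/3)^2<4$. ∎

**Theorem 2.3.** (Harnack inequality). *Any two $\delta$-separated effects satisfy (4) for all real $T$.*

*Proof.* Write $g(s)=\omega(A\tau_s(B))$. By (8) and (c), both boundary values $\Phi_2(s)$ and $\Phi_2(s+i/2)$ are bounded by $g(s)$ for $|s|<\delta$. Elsewhere they are bounded in modulus by 1. The Poisson inequality for the strip $0<\Im z<1/2$ gives
$$\log\Phi_2(t+i/4)\le\int_{-\delta}^{\delta}\kappa(t-s)\log g(s)\,{\rm d}s,\qquad\kappa(t)=\frac{2}{\cosh2\pi t}.\tag{20}$$
The function $\kappa$ is a probability density with mean 0 and variance $1/16$. Jensen's inequality therefore shows that $(\Pi*\kappa)(t)\ge[4\pi(t^2+1/8)]^{-1}$. Since $\log g\le0$, Lemma 2.2 yields
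$$\log G_{A,B}(T)\le\log4+\frac1\pi\int_{-\delta}^{\delta}\frac{\log g(s)}{8(T-s)^2+1}\,{\rm d}s .\tag{21}$$
Now apply (21) to $A^{\otimes N}$ and $B^{\otimes N}$ in the $N$-fold tensor power of $(\mathcal R,\Omega)$. This replaces $g$ and $G_{A,B}$ by their $N$th powers. Dividing by $N$ and letting $N\to\infty$ removes the term $\log4$. ∎

Theorem 2.3 controls a time average, and would still allow $\omega(AB)=0$. To reach a sharp time we combine it with Lemma 2.1.

**Theorem 2.4.** *Let $A,B$ be $\delta$-separated effects with $G_{A,B}(T)>0$, and put $\ell=1-\log G_{A,B}(T)$. Then*
$$\omega(AB)\ge{\rm e}^{-C\,\Theta(\ell,T)},\tag{22}$$
*where $C$ depends only on $\delta/\beta$.*

*Proof.* We may assume $\delta\le1$. Put
$$\gamma=G_{A,B}(T),\qquad\eta=\frac{\gamma^2}{64},\qquad c=\frac{\int{\rm e}^{-\frac14\cosh u}\,{\rm d}u}{\int{\rm e}^{-\cosh u}\,{\rm d}u}>1 .\tag{23}$$
Suppose that $n$ is an integer such that
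$${\rm e}^{n\delta/4}\ge8c^2/\eta^2\qquad\text{and}\qquad\omega(AB)\le{\rm e}^{-4n^2}.\tag{24}$$
We will bound $n$ by constructing two projections whose coincidence probability is very small on a whole interval of times.

*Step 1: smoothing.* Lemma 2.1 applies. With $\varepsilon={\rm e}^{-\pi n\delta/4}$ it gives
$$\bigl\|h^{1/2n}\tau_s(A)\tau_{s'}(B)h^{1/2n}\bigr\|_n\le2\varepsilon\qquad\text{for }|s-s'|\le\delta/2 .\tag{25}$$
Define $\lambda>0$ by $\cosh(\lambda\delta/8)=4n^2$, so that $8\le\lambda\le8\delta^{-1}\log(8n^2)$. Let $f$ be the probability density proportional to $\exp(-\cosh\lambda s)$. For $|y|\le1/\lambda$ we have $\Re\cosh\lambda(s+iy)\ge\frac12\cosh\lambda s$, and hence
$$\int|f(s+iy)|\,{\rm d}s\le c,\qquad\int_{|s|>\delta/8}|f(s+iy)|\,{\rm d}s\le c\,{\rm e}^{-n^2}.\tag{26}$$
Introduce the effects
$$A_1=\int f(s)\tau_s(A)\,{\rm d}s,\qquad A_0=\int_{|s|\le\delta/8}f(s)\tau_s(A)\,{\rm d}s,\tag{27}$$
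and likewise $B_1,B_0$. The operators $A_1,B_1$ are analytic for $\tau$ in the strip $|\Im z|<\pi/2\lambda$, while $A_0,B_0$ are $\delta/4$-separated.

*Step 2: high moments.* Fix $|t|<\delta/4$ and put $X=A_1\tau_t(B_1)$. For $0\le y\le1/\lambda$,
$$\tau_{-iy}(X)=\iint f(s+iy)f(s'+iy)\,\tau_s(A)\tau_{t+s'}(B)\,{\rm d}s\,{\rm d}s' .\tag{28}$$
We use (25) on the square $|s|,|s'|\le\delta/8$, and the trivial bound 1 outside it. By (26),
$$\bigl\|h^{1/2n}\tau_{-iy}(X)h^{1/2n}\bigr\|_n\le2c^2\varepsilon+2c^2{\rm e}^{-n^2}\le4c^2\varepsilon .\tag{29}$$
Let $k=\lceil n/\lambda\rceil$. Then $k\le n$ and $(k-1)/n<1/\lambda$. Repeated use of $h^y\tau_{-iy}(X)=Xh^y$ gives
$$\omega(X^k)={\rm tr}\Bigl(\Bigl[\prod_{j=0}^{k-1}h^{1/2n}\tau_{-ij/n}(X)h^{1/2n}\Bigr]h^{1-k/n}\Bigr),\tag{30}$$
with $j$ increasing from left to right. By Hölder's inequality, $|\omega(X^k)|\le(4c^2\varepsilon)^k$.

The contraction $X_0=A_0\tau_t(B_0)$ satisfies $\|X_0-X\|\le2c\,{\rm e}^{-n^2}$. Since ${\rm e}^{-n^2}\le\varepsilon^k$, we obtain
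$$\omega(X_0^k)\le(4c^2\varepsilon)^k+2kc\,{\rm e}^{-n^2}\le(8c^2\varepsilon)^k .\tag{31}$$
Let $E$ and $F$ be the spectral projections of $A_0$ and $B_0$ for $[\eta,1]$. They are $\delta/4$-separated, and $E\tau_t(F)\le\eta^{-2k}X_0^k$. By (24) and (31),
$$\omega\bigl(E\tau_t(F)\bigr)\le{\rm e}^{-nk\delta/2}\le\exp\Bigl(-\frac{n^2\delta^2}{16\log(8n^2)}\Bigr)\qquad\forall\,|t|<\delta/4 .\tag{32}$$

*Step 3: $G_{E,F}$ is not small.* The function $G_{A,B}$ is nonnegative, and $|G_{A,B}'|\le2$ by Cauchy's estimate. Its integral over $[T-\frac12,T+\frac12]$ is therefore at least $\gamma^2/2$. Now
$$G_{A_0,B_0}(T')=\iint_{|s|,|s'|\le\delta/8}f(s)f(s')\,G_{A,B}(T'+s'-s)\,{\rm d}s\,{\rm d}s',\tag{33}$$
and $\int_{|s|\le\delta/8}f\ge1/2$ by (24) and (26). So the integral of (33) over $|T'-T|\le1$ is at least $\gamma^2/8$. Hence $G_{A_0,B_0}(T')\ge\gamma^2/16$ for some such $T'$. From $A_0\le E+\eta$ and $B_0\le F+\eta$ we conclude that
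$$G_{E,F}(T')\ge G_{A_0,B_0}(T')-2\eta\ge\gamma^2/32\ge{\rm e}^{-4\ell}.\tag{34}$$

*Step 4: conclusion.* Apply Theorem 2.3 to $E,F$, with $\delta/4$ and $T'$ in place of $\delta$ and $T$. The denominator in (4) is at most $8(|T|+2)^2+1\le65(1+T^2)$. Thus (32) and (34) give
$$\frac{n^2}{\log(8n^2)}\le3\cdot10^4\,\delta^{-3}K,\qquad K=(1+T^2)\,\ell\ge1 .\tag{35}$$
Finally, let $n$ be the least positive integer with $n^2\ge C_1\Theta(\ell,T)$, where $C_1$ is large and depends only on $\delta$. The first condition in (24) holds because $n^2\ge C_1\ell^2$. Inequality (35) fails because $n^2\ge C_1K\log(1+K)$. The second condition in (24) must therefore fail, which gives (22) with $C=16\,C_1$. ∎

We now return to TFTs.

**Theorem 2.5.** (Quantitative Schlieder property). *Let $\mathcal O$ and $\hat{\mathcal O}$ be regions, bounded or not, with $\mathcal O+te\subset\hat{\mathcal O}$ for $|t|<\delta$. Let $A\in\mathcal R(\mathcal O)$ and $B\in\mathcal R(\hat{\mathcal O})'\cap\mathcal R$ be nonzero effects. Then all sufficiently large $T$ satisfy*
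$$\Bigl\|\frac1{2T}\int_{-T}^{T}{\rm e}^{itH}A\Omega\,{\rm d}t-\omega(A)\Omega\Bigr\|\le\frac12\,\omega(A)\,\omega(B)^{1/2}.\tag{36}$$
*For every $T>0$ with this property, (5) holds with a constant depending only on $\delta/\beta$.*

*Proof.* The effects are $\delta$-separated by (i). Since $\Omega$ is separating, the right-hand side of (36) is positive. The left-hand side tends to zero, by (ii) and the mean ergodic theorem.

We have $G_{A,B}(t)=({\rm e}^{-itH}A\Omega,JB\Omega)$ and $\|JB\Omega\|\le\omega(B)^{1/2}$. By (36), the mean of $G_{A,B}$ over $[-T,T]$ is at least $\frac12\omega(A)\omega(B)$. Hence $1-\log G_{A,B}(T')\le2\ell$ for some $|T'|\le T$, with $\ell$ as in (5). Apply Theorem 2.4 and use $\Theta(2\ell,T')\le4\Theta(\ell,T)$. ∎

*Remark.* The bound depends on $B$ only through $\omega(B)$. It also gives the Schlieder property for the full commutant, as in Ref. 1. Indeed, suppose that $XY=0$ for nonzero contractions $X\in\mathcal R(\mathcal O)$ and $Y\in\mathcal R(\hat{\mathcal O})'$. The central support $Z$ of $Y$ is a nonzero projection in $\mathcal R(\hat{\mathcal O})'\cap\mathcal R(\hat{\mathcal O})$, and $XZ=0$. This contradicts (5) for $A=X^*X$ and $B=Z$.

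The next result shows that the dependence on $T$ is optimal in Theorem 2.3, and optimal up to the logarithm in Theorem 2.4.

**Proposition 2.6.** *There are absolute constants $a,b>0$ with the following property. If $\delta\le\beta$ and $T\ge b\beta$, there is a KMS system with $\delta$-separated projections $E,F$ such that $\ell=1-\log G_{E,F}(T)$ is finite and*
$$\omega\bigl(E\tau_t(F)\bigr)\le\exp\Bigl(-a\,\frac{T^2}{\beta\delta}\,\ell\Bigr)\qquad\forall\,|t|<\delta .\tag{37}$$
*The value $\ell\ge1$ can be prescribed up to an absolute factor.*

*Proof.* Take the Gibbs state of the free scalar field of mass $m=\pi/T$ on a circle of length $R=4\delta$. Let $f_1$ be a fixed smooth, real, even bump function, rescaled so that it has integral 1 and support in $|x|<\delta/2$. Let $f_2$ be its translate by $R/2$. Denote the corresponding time-zero fields by $\phi_1,\phi_2$. Then $\phi_1$ and $\tau_t(\phi_2)$ commute strongly for $|t|<\delta$. For $0\le\Im z\le\beta$ the two-point function is
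$$\omega\bigl(\phi_1\tau_z(\phi_2)\bigr)=\sum_{j\in\mathbb Z}\frac{(-1)^ju_j^2}{2R\epsilon_j}\,\frac{\cosh\epsilon_j(\beta/2+iz)}{\sinh(\beta\epsilon_j/2)},\qquad\epsilon_j^2=m^2+\Bigl(\frac{2\pi j}{R}\Bigr)^2 .\tag{38}$$
The Fourier coefficients $u_j$ of $f_1$ do not depend on the parameters, and $u_0=1$. The variances of $\phi_1$ and $\phi_2$ are given by the same sum at $z=0$, without the signs.

For $j\ne0$ we have $R\epsilon_j\ge2\pi|j|$ and $\beta\epsilon_j\ge\pi/2$. These terms contribute at most an absolute constant $c_1$ in modulus. The variance of the zero mode is $v=\coth(\beta m/2)/(2Rm)$, which lies between absolute multiples of $T^2/\beta\delta$. It is large if $b$ is large.

Given $\sigma\ge1$, let $E$ and $F$ be the spectral projections for $\phi_1>\sqrt{\sigma v}$ and $\phi_2<-\sqrt{\sigma v}$. For $|t|<\delta$, the Gaussian variable $\phi_1-\tau_t(\phi_2)$ has variance at most $vm^2\delta^2+4c_1$. This is bounded by an absolute constant $c_2$. Hence $\omega(E\tau_t(F))\le\exp(-2\sigma v/c_2)$.

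The operators $\phi_1$ and $J\tau_T(\phi_2)J$ are jointly Gaussian. Their covariance is (38) at $z=T+i\beta/2$, which is at most $c_1-v/\cosh(\beta m/2)<0$. For nonnegatively correlated Gaussian variables, the probability that both exceed given thresholds is at least the product of the separate probabilities.$^{18}$ Thus $\omega(E)\omega(F)\le G_{E,F}(T)\le\omega(E)$. By the Gaussian tail estimates, $\ell$ lies between absolute multiples of $\sigma$, and (37) follows. ∎

Our last result concerns the vacuum. Consider a local, Poincaré covariant net on $\mathbb R^4$ with the spectrum condition and a unique vacuum vector $\Omega$. Let $\Lambda_t$ be the boosts preserving the wedge $W=\{x^1>|x^0|\}$. We assume the Bisognano–Wichmann property:$^{6}$ $\Omega$ is cyclic and separating for $\mathcal R(W)$, and the modular operator satisfies $\Delta^{-it/2\pi}=U(\Lambda_t)$.

**Theorem 2.7.** (Vacuum coincidences). *Let $\mathcal O_1,\mathcal O_2$ be bounded regions with spacelike separated closures. There is a constant $C$, depending only on these regions, such that in every such theory all nonzero effects $A\in\mathcal R(\mathcal O_1)$ and $B\in\mathcal R(\mathcal O_2)$ satisfy*
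$$\omega(AB)\ge\exp\bigl(-C\ell^3\log(1+\ell)\bigr),\qquad\ell=1-\log\bigl(\omega(A)\omega(B)\bigr).\tag{39}$$
*If there is a mass gap $m>0$, then $\omega(AB)\ge\exp(-C\ell^2)$, with $C$ depending also on $m$.*

*Proof.* After a translation both regions lie in $W+e_1$, where $e_1=(0,1,0,0)$. By compactness, $\mathcal O_1$ and $\Lambda_t\mathcal O_2$ are spacelike separated for $|t|<\delta$, with $\delta$ depending only on the regions. Theorem 2.4 thus applies to $\mathcal R(W)$ with $\beta=2\pi$. It remains to estimate $D(T)=G_{A,B}(T)-\omega(A)\omega(B)$.

Put $\Psi_A=U(-e_1)(A-\omega(A))\Omega$, and define $\Psi_B$ likewise. Both vectors arise from self-adjoint contractions in $\mathcal R(W)$. Hence $\Delta^{1/2}\Psi_A=J\Psi_A$ and $\|\Delta^{1/4}\Psi_B\|\le1$. As in Ref. 19, we continue the identity $U(\Lambda_t)U(e_1)\Psi_A=U(\Lambda_te_1)U(\Lambda_t)\Psi_A$ to $t=i\pi/2$, using the spectrum condition. This gives $\Delta^{1/4}U(e_1)\Psi_A={\rm e}^{-P_0}\Delta^{1/4}\Psi_A$, and similarly for $B$. Therefore
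$$D(T)=\bigl(\Delta^{1/4}\Psi_A,\ {\rm e}^{-P_0}U(\Lambda_T){\rm e}^{-P_0}\Delta^{1/4}\Psi_B\bigr).\tag{40}$$
Let $M=(P_0^2-P_1^2)^{1/2}$ and $\rho=2\cosh(T/2)$. The operator $P_0$ commutes with its boosted image, and their sum is at least $\rho M$. Moreover, $M$ commutes with $\Delta$. Denoting the energy-momentum distribution of $\Psi_A$ by $\nu$, we find
$$|D(T)|^4\le\|{\rm e}^{-\rho M}\Delta^{1/4}\Psi_A\|^4=({\rm e}^{-2\rho M}\Psi_A,J\Psi_A)^2\le\int{\rm e}^{-4\rho M}\,{\rm d}\nu .\tag{41}$$

With a mass gap this gives $|D(T)|\le{\rm e}^{-m\rho}$. The choice $T=2\log(1+\ell/m)$ ensures $G_{A,B}(T)\ge\frac12\omega(A)\omega(B)$. Since then $\Theta(2\ell,T)\le C\ell^2$, the second assertion follows.

Without a gap we need a uniform cluster estimate, in the spirit of Ref. 20. All constants below depend only on the regions. By locality there is $d>0$ such that
$$\int\sin(p_0t)\cos(\mathbf p\cdot\mathbf x)\,{\rm d}\nu=0\qquad\text{for }|\mathbf x|>|t|+d .\tag{42}$$
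Put $w(u)=\int_0^1(1-t)\sin(ut)\,{\rm d}t=(u-\sin u)/u^2$, which is nonnegative for $u\ge0$. By (42), the function $\int w(p_0)\cos(\mathbf p\cdot\mathbf x)\,{\rm d}\nu$ vanishes for $|\mathbf x|>d+1$. It is also bounded by 1. So the symmetrized $\mathbf p$-marginal of $w(p_0)\,{\rm d}\nu$ has a density bounded by a constant. We have $\nu(\{0\})=0$ and $|\mathbf p|\le p_0$, and $w(u)\ge u/7$ for $0\le u\le1$. It follows that
$$\int\frac{{\rm d}\nu}{p_0}\le1+7\int_{|\mathbf p|\le1}\frac{w(p_0)}{|\mathbf p|^2}\,{\rm d}\nu\le C .\tag{43}$$

Next, integrate (42) against ${\rm d}t/t$ over $0<t<|\mathbf x|-d$. Since $|1-\frac2\pi\int_0^u\frac{\sin t}{t}{\rm d}t|\le2/u$, the bound (43) implies
$$\Bigl|\int\cos(\mathbf p\cdot\mathbf x)\,{\rm d}\nu\Bigr|\le\frac{C}{1+|\mathbf x|}.\tag{44}$$
Finally, $M\ge|p_2|$, so
$$\int{\rm e}^{-4\rho M}\,{\rm d}\nu\le\int\frac{4\rho\,{\rm d}x}{\pi(16\rho^2+x^2)}\int\cos(p_2x)\,{\rm d}\nu\le C\rho^{-1/2}.\tag{45}$$
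By (41), $|D(T)|\le C{\rm e}^{-T/16}$ for $T\ge0$. Thus $G_{A,B}(T)\ge\frac12\omega(A)\omega(B)$ when $T$ is a suitable constant multiple of $\ell$, and Theorem 2.4 gives (39). ∎

*Remark.* Tensor powers show that no bound of the form (22) can have an exponent growing more slowly than linearly in $\ell$. For time averages, Theorem 2.3 attains linear growth. We do not know whether the term $\ell^2$ is necessary at a sharp time. The example in Proposition 2.6 does not satisfy (ii), so it does not decide the optimality of Theorem 2.5. Nor have we obtained a quantitative form of the Borchers property, which Ref. 1 deduces from the Schlieder property.
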